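# Lightlike metrics, sub-rigidity vs flexibility

Claude

*Autonomous unpublished manuscript*

**Abstract.** We remove the genericity assumption from the sub-rigidity theorem of Bekkara and Zeghib. Near each point of an open dense set, a lightlike metric in dimension $n\ge3$ is either $(n+4,1)$-sub-rigid, or isometric to an explicit model whose Killing fields depend on arbitrary functions. The order $n+4$ is optimal in every dimension.

## 1. On lightlike metrics

All objects are smooth, and $n=\dim M\ge 3$.

**Lightlike metrics.** A *lightlike metric* is a positive semi-definite symmetric tensor $g$ whose kernel is a line field $N$. For a non-vanishing section $\nu$ of $N$, the tensor $K=L_\nu g$ is a quadratic form on $TM/N$, well defined up to a factor. The metric is *transversally Riemannian* if $K=0$, and *generic* if $K$ is non-degenerate. Products of 1-forms are symmetric, so that $L_{bY}g=bL_Yg+2\,db\,Y^\flat$.

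**Sub-rigidity.** We write $O(d)$ for a tensor whose $(d-1)$-jet vanishes at a given point $p$. A *$d$-isometry* is a local diffeomorphism $\phi$ fixing $p$ with $\phi^*g-g=O(d)$. For $1\le i<d$, the metric is *$(d,i)$-sub-rigid at $p$* if every $d$-isometry with trivial $i$-jet has trivial $(i+1)$-jet. The notion comes from [BF], and the name from [BZ1].

The $d$-jets with trivial $i$-jet form a unipotent group, in which the stabilizer of the $(d-1)$-jet of $g$ is the exponential of its Lie algebra. Sub-rigidity therefore means that, for vector fields $X$,
$$X=O(i+1),\quad L_Xg=O(d)\quad\Longrightarrow\quad X=O(i+2).$$

**Earlier work.** The main theorem of [BZ1] states that generic metrics are $(3,1)$-sub-rigid when $n\ge4$. The full proof is in [BZ2], which obtains $(i+2,i)$-sub-rigidity for all $i\geq 1$ and asks whether genericity can be weakened.

In dimension 3, Nurowski and Robinson [NR] solved the local equivalence problem, and Dautcourt [Da] classifies groups of motions. We claim no novelty for the three-dimensional models below. When a section of $N$ is part of the data, finite-dimensionality of the symmetry algebra is proved in [KSS] under a strong non-degeneracy assumption on $K$.

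## 2. Flexible lightlike metrics

**Jet spaces.** Let $J^k$ have coordinates $(u,y_0,\dots,y_k)$, and let $\epsilon\in\{0,1\}$. A dot denotes $\partial_u$. Put
$$\mathcal D=e^{-\epsilon y_0}\Big(\partial_u+\sum_{i<k}y_{i+1}\partial_{y_i}\Big),\quad \omega=e^{\epsilon y_0}du,\quad \omega_0=dy_0-y_1du,\quad \omega_{i+1}=L_{\mathcal D}\omega_i .$$
The forms $\omega,\omega_0,\dots,\omega_{k-1}$ are a coframe of $TJ^k/\mathbb R\partial_{y_k}$.

For a function $F(u)$, let $X_F$ be the prolongation to $J^k$ of $F\partial_{y_0}$ if $\epsilon=0$, and of $F\partial_u-\dot F\partial_{y_0}$ if $\epsilon=1$. It preserves $\omega$, $\omega_0$ (if $k\geq1$), and $\mathcal D$ modulo $\partial_{y_k}$. Hence it preserves the coframe. It has the form
$$X_F=\sum_{i=0}^{k+\epsilon}F^{(i)}Z_i,$$
where the $Z_i$ are pointwise independent and the last one spans $\mathbb R\partial_{y_k}$.

**The models.** Let $0\le k\le n-2$, and let $w$ denote coordinates on an open set $S\subset\mathbb R^{n-k-2}$.

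- **Type $A_k$** ($\epsilon=0$). On $J^k\times S$, take a positive definite quadratic form in $\omega,\omega_0,\dots,\omega_{k-1},dw$ whose coefficients depend only on $(u,w)$.
- **Type $B_k$** ($\epsilon=1$). Take the same, with coefficients depending only on $w$.
- **Type $C$.** Take $e^{2t}|dz|^2+h$ on $\mathbb R\times\mathbb C\times S'$, where $(S',h)$ is Riemannian of dimension $n-3$.

Type $A_0$ is the transversally Riemannian case. The non-rigid example in the introduction of [BZ2] corresponds to type $B_0$.

Every $X_F$ is a Killing field of $A_k$ or $B_k$, and every holomorphic vector field in $z$ lifts to a Killing field of $C$. So at any point a model has Killing fields vanishing to any prescribed order exactly. It is $(d,i)$-sub-rigid for no $(d,i)$.

## 3. Sub-rigidity of lightlike metrics, Results

We first find the exact range of validity of the theorem of [BZ1, BZ2].

**Theorem 3.1.** *Let $i\ge1$. A lightlike metric is $(i+2,i)$-sub-rigid at $p$ if and only if $K_p$ has rank at least $3$.*

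The main result makes no assumption on $g$.

**Theorem 3.2.** *Let $g$ be a lightlike metric on $M^n$. There are disjoint open sets $M_r$ and $M_f$, with dense union, such that:*

1. *$g$ is $(n+4,1)$-sub-rigid at every point of $M_r$;*
2. *every point of $M_f$ has a neighbourhood isometric to an open subset of a model $A_k$, $B_k$ or $C$.*

**Theorem 3.3.** *For every $n\ge3$ there is an analytic lightlike metric in dimension $n$ with $M_f=\emptyset$ which is $(n+3,1)$-sub-rigid at no point.*

**Remarks.**

1. A metric that is sub-rigid on a dense set, with whatever orders, has $M_f=\emptyset$. It is therefore $(n+4,1)$-sub-rigid on an open dense set.

2. On an open dense subset of $M_r$, the 2-jet of a Killing field is a smooth linear function of its 1-jet, so the 1-jet solves a linear ODE along curves. Thus, on an open dense subset of $M$, the algebra of germs of Killing fields is infinite-dimensional exactly at the points of $M_f$.

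3. No uniform order can hold at all points. For $g=(1+t^\ell)\sum dx_i^2$, the field $t^2\partial_t$ shows that $(\ell+1,1)$-sub-rigidity fails along $t=0$.

## 4. Proof of Theorem 3.1

Take coordinates $(x,t)$ centred at $p$ with $N=\mathbb R\partial_t$. Then $g$ is a family $g_t$ of Riemannian metrics on the $x$-space $Q$, and $K=\partial_tg$.

Write $X=\xi+f\partial_t$. Since $L_Xg(\partial_t,\cdot)=g(\partial_t\xi,\cdot)$, replacing $\xi$ by $\xi|_{t=0}$ does not affect the condition $L_Xg=O(d)$. We always do so. Then
$$L_Xg=L_\xi g_t+fK .$$

Let subscripts denote homogeneous Taylor components, and let $e$ be the Euclidean metric $g_p$. Killing fields of $e$ are affine. So for $X=O(i+1)$, the condition $L_Xg=O(i+2)$ reads
$$\xi_{i+1}=0,\qquad L_{\xi_{i+2}}e+f_{i+1}K_p=0.\tag{1}$$

Suppose $K_p\ne0$. Then $f_{i+1}$ does not depend on $t$; let $H$ be its Hessian. Diagonalize $K_p=\sum k_a\,dx_a^2$. Any tensor $\sigma=L_\xi e$ satisfies the Saint-Venant relations
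$$\partial_b\partial_c\sigma_{aa}+\partial_a^2\sigma_{bc}=\partial_a\partial_b\sigma_{ac}+\partial_a\partial_c\sigma_{ab},$$
which also underlie the Braid Lemma of [BZ2]. Here they give
$$k_aH_{bb}+k_bH_{aa}=0,\qquad k_aH_{bc}=0\qquad(a,b,c\text{ distinct}).\tag{2}$$

If $k_1k_2k_3\ne0$, the off-diagonal entries of $H$ vanish. The three quantities $H_{aa}/k_a$, $a\le3$, are pairwise opposite, so they vanish, and then $H=0$. Hence $f_{i+1}=0$.

If the rank is at most 2, write $K_p=2\alpha\beta$ with complex linear forms $\alpha\neq0$ and $\beta$. Then $\alpha(x)^{i+2}\beta^\sharp-(i+2)\alpha(x)^{i+1}\partial_t$ solves (1). Its real or imaginary part violates sub-rigidity. ∎

## 5. Proof of Theorem 3.2

Let $M_r$ be the interior of the set where $g$ is $(n+4,1)$-sub-rigid, and let $M_f$ be the set of points with a model neighbourhood. Sub-rigidity is a rank condition on a linear system depending smoothly on the point. It therefore suffices to prove:

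> *If $g$ is nowhere $(n+4,1)$-sub-rigid, then some non-empty open set is isometric to an open subset of a model.*

We assume this hypothesis and put $d=n+4\geq7$. We shrink open sets without comment. In particular ranks and eigenvalue multiplicities are constant, and the auxiliary functions we meet vanish either identically or nowhere.

### 5.1. First step: reduction to one family of metrics

By Theorem 3.1, $K$ has rank at most 2. If $K=0$, we have type $A_0$.

Otherwise, normalize $\nu=\partial_t$ by $|K|=1$, with the sign chosen so that $K=2\alpha\beta$ in one of three ways: $\alpha=\beta$ is real; $\alpha,\beta$ are real and independent; or $\beta=\bar\alpha$ is independent of $\alpha$. Put $B=\beta^\sharp\otimes\alpha$. Write $B\cdot\tau$ for the Lie derivative of a constant tensor $\tau$ along the linear vector field $B$. Thus $B\cdot g=K$. Rank-one endomorphisms are the classical obstruction to finite type; see [Ko].

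Call a tensor on $TM/N$ *natural* if it is built locally from $g$ by algebraic operations and at most two differentiations. Examples are $K$ and $B$.

**Lemma 5.1.** *After possibly exchanging $\alpha$ and $\beta$, every natural tensor satisfies $\partial_t\tau=B\cdot\tau$.*

*Proof.* At any point $p$, take $X=O(2)$ with $L_Xg=O(d)$ and $f_2\ne0$. Its flow preserves the $(d-1)$-jet of $g$ at $p$, so $L_X\tau=O(3)$. In degree 2 this gives
$$d\xi_3\cdot\tau_p+f_2\,\partial_t\tau_p=0.\tag{3}$$

In rank 2, by (2), the solutions of (1) form a plane:
$$(\xi_3,f_2)=\lambda(\alpha^3\beta^\sharp,-3\alpha^2)+\mu(\beta^3\alpha^\sharp,-3\beta^2).$$
The pairs $(\lambda,\mu)$ that occur form a non-zero vector bundle. So we may assume that $\lambda\ne0$ occurs at every point. Take the coefficient of $\alpha(x)^2$ in (3).

In rank 1, the solutions are
$$(\xi_3,f_2)=\lambda(\alpha^3\alpha^\sharp,-3\alpha^2)+(3\alpha^2\zeta\,\alpha^\sharp-\alpha^3\zeta^\sharp,-6\alpha\zeta),\qquad \zeta\perp\alpha .$$
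Take the coefficient of $\alpha(x)\zeta(x)$ if $\zeta\neq0$, and of $\alpha(x)^2$ otherwise. ∎

In particular $\partial_tB=B\cdot B=0$. Also, a natural tensor is independent of $t$ exactly when $B$ annihilates it.

**Case 1: $B$ is not real.** The lemma also holds for $\bar B$. So $i(B-\bar B)$, an infinitesimal rotation of the plane $\Pi$ spanned by $K$, annihilates $K$. Hence $B+\bar B$ is a constant multiple of the projection on $\Pi$. Thus $TQ=\Pi\oplus\Pi'$ and $g=e^{ct}g_\Pi+g_{\Pi'}$, with $c\neq0$.

Let $\mathsf J$ be the quarter turn of $\Pi$. The following natural tensors are independent of $t$:

- the integrability tensors of $\Pi$ and of $\Pi'$;
- $(L_vg_{\Pi'})|_{\Pi'}$ for $v\in\Pi$;
- the $\mathrm{End}(\Pi)$-component of $L_{v'}\mathsf J$ for $v'\in\Pi'$.

They are therefore invariant under dilations and rotations of $\Pi$. The first three have non-zero dilation weight, and the last anticommutes with $\mathsf J$. So all four vanish. Then $Q$ is a product, and isothermal coordinates give type $C$.

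**Case 2: $B$ is real with non-zero trace.** Write $B=(\operatorname{tr}B)\,v\otimes\alpha$, with $v,\alpha$ independent of $t$ and $\alpha(v)=1$. Put $\theta=v^\flat/|v|$. The natural tensors $h=g-\theta^2$ and $\zeta=\theta-|v|\alpha$ vanish on $v$, so they are independent of $t$.

The natural tensors $d\alpha|_{\ker\alpha}\otimes v$, $\alpha\otimes L_vh$ and $\alpha\otimes L_v\zeta$ are then independent of $t$. But $B$ multiplies each of them by $\pm\operatorname{tr}B$, so they vanish. After rescaling, $\alpha=du$ and $v=\partial_u$, and
$$g=h(w)+(\zeta(w)+e^{y_0}du)^2 .$$
This is type $B_0$.

**Case 3: $B$ is real with zero trace.** Write $B=W\otimes\alpha$ with $|W|=1$ and $\alpha(W)=0$, and put $\theta=W^\flat$. By the lemma, $W$, $\alpha$ and $g-\theta^2$ are independent of $t$, and $\theta=\theta|_{t=0}+t\alpha$.

Apply the lemma to $\tau=\alpha\wedge d\theta$. It gives $\alpha\wedge d\alpha=\alpha\wedge i_W\tau=0$. So $\alpha$ is a multiple of some $du$. Choose $\partial_u$ to be $g_0$-orthogonal to the levels of $u$, and rescale $t$. Then $Q=I\times\Sigma$ with $\dim\Sigma=n-2$, and
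$$g=e^{2\rho}du^2+\gamma(dx+tW\,du,\;dx+tW\,du).\tag{4}$$
Here $x$ now denotes the point of $\Sigma$, $\rho$ is a function on $Q$, $\gamma$ is a Riemannian metric on the *leaves* $\{u\}\times\Sigma$, and $W$ is a unit field tangent to them.

The rest of the proof deals with (4).

### 5.2. Second step: a chain of vector fields

For a field $\xi=a\partial_u+Z$ on $Q$, with $Z$ tangent to the leaves, define $P\xi=(P_1\xi,\dots,P_5\xi)$ by
$$P_1=L_Z\gamma+a\dot\gamma,\qquad P_2=\dot a+\xi\rho,\qquad P_3=\dot Z+e^{2\rho}\nabla a \bmod W,$$
$$P_4=d_xa,\qquad P_5=a\dot W+[Z,W]\bmod W .$$
Let $X=\xi+f\partial_t$ and $T_t=\partial_u-tW$. For $v$ tangent to the leaves, direct computation gives
$$\begin{aligned}
L_Xg(v,v)&=P_1(v,v)+2t\,(va)\,\gamma(W,v),\\
L_Xg(T_t,T_t)&=2e^{2\rho}(P_2-t\,Wa),\\
L_Xg(T_t,v)&=\gamma\big(\dot Z+e^{2\rho}\nabla a+t(a\dot W+[Z,W])+(f+t\dot a-t^2Wa)W,\;v\big).
\end{aligned}\tag{5}$$
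Apply our hypothesis at points with $t=0$. At each point of $Q$ we get a field $\xi=O(3)$ with $\xi_3\neq0$ and
$$P_1,P_2,P_3=O(d),\qquad P_4,P_5=O(d-1).\tag{6}$$

Call $Y$ *admissible* if $P_1Y=P_4Y=P_5Y=0$. This means that $Y$ preserves the foliation, $\gamma$, and the line field of $W$. Admissible fields form a Lie algebra and a module over $\mathcal R=C^\infty(I)$. Put
$$\chi(Y)=-Y\rho,\qquad DY=[Y,\partial_u]+\chi(Y)\partial_u=e^{\rho}[Y,e^{-\rho}\partial_u].$$
Then $D(bY)=bDY-\dot bY$ for any function $b$. For admissible $Y=a\partial_u+Z$ we have $du(DY)=\chi(Y)-\dot a$. The Jacobi identity gives
$$D[Y,Y']=[Y,DY']+[DY,Y']+\chi(Y)DY'-\chi(Y')DY.\tag{7}$$
Values of $D$ are always read modulo $W$. For admissible $Y,Y'$, this is compatible with (7).

A *chain* is a sequence of admissible fields $Y_0,\dots,Y_j$ such that $Y_0$ is a non-vanishing multiple of $W$ and $Y_{i+1}\equiv DY_i$. The admissible multiples of $W$ are then exactly the elements of $\mathcal RY_0$.

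**Lemma 5.2.** *For $0\le j\le n-1$, every chain $Y_0,\dots,Y_{j-1}$ extends to a chain $Y_0,\dots,Y_j$.*

*Proof.* Put $Y=DY_{j-1}$ if $j\ge1$, and $Y=Y_0=W$ if $j=0$. We are free to replace $Y$ by $Y+bY_0$, respectively by $e^bY$.

Let $\iota\xi=(0,a,Z\bmod W,0,0)$. Then $P(F\xi)=FP\xi+\dot F\iota\xi$ for $F\in\mathcal R$, and $PY_i=-\iota DY_i$ for $i<j$. Since $\iota Y_0=0$, the field $\xi_F=FY+\sum_{i<j}F^{(j-i)}Y_i$ satisfies
$$P\xi_F=F\,PY.$$

Fix a point $p$ as origin, with $\gamma_p$ Euclidean and $W_p=\partial_1$. Let $\sigma$ be the first-order part of $P$ with coefficients frozen at $p$.

*Claim.* If $\eta=a\partial_u+Z$ is homogeneous of degree $s+1\ge3$ and $\sigma\eta$ is $u^s$ times a constant, then
$$\eta=u^{s+1}v+u^s\ell(x)\partial_1,$$
with $v$ constant and $\ell$ linear.

Indeed, the components $\sigma_2,\sigma_4$ give $a=cu^{s+1}$. The component $\sigma_3$ gives $Z^i=c_iu^{s+1}+Z^i(0,x)$ for $i\ge2$. The component $\sigma_1$ shows first that $Z(0,x)$ is a Euclidean Killing field, hence zero, and then that $Z^1$ has the stated form.

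For such an $\eta$ we have $\sigma_4\eta=\sigma_5\eta=0$ and $\sigma_1\eta=2u^s\,d\ell\,dx_1$. Also, $\sigma\eta=0$ forces $\eta\in\mathbb R\,u^{s+1}\partial_1$.

Take $\xi$ as in (6). By the claim, $\xi_3$ is a non-zero multiple of $u^3\partial_1$. Solve a linear ODE of order $j$, with zero initial data, so that $\xi_F$ and $\xi$ have the same $\partial_1$-component along the $u$-axis. Then $F=cu^q+\cdots$ with $c\ne0$ and $q=j+3\le d-2$.

Put $\eta=\xi-\xi_F$. It satisfies $P\eta=-F\,PY$ up to the errors (6). Its Taylor series has no term $u^s\partial_1$, so the claim gives $\eta=O(q+1)$. In degree $q$ we get $\sigma\eta_{q+1}=-cu^qPY(p)$. Since $p$ is arbitrary, the claim yields
$$P_4Y=P_5Y=0,\qquad P_1Y=2\beta\,Y_0^\flat$$
for a smooth 1-form $\beta$ along the leaves. Modifying $Y$ by $b$ changes $\beta$ into $\beta+d_xb$. It remains to show that $\Omega=d_x\beta(p)$ vanishes.

Modify $Y$ so that $\beta=\frac12i_x\Omega+O(2)$, and repeat the construction. Now $\eta_{q+1}=u^{q+1}v$. By (6), the equations for $P_1,P_2,P_3$ still hold in degree $q+1$. They show that $\sigma_2\eta_{q+2}$ and $\sigma_3\eta_{q+2}$ are divisible by $u^q$, and that
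$$\sigma_1\eta_{q+2}\equiv c'u^q\,(i_x\Omega)\,dx_1\pmod{u^{q+1}},\qquad c'\ne0 .$$

Write $\eta_{q+2}=a\partial_u+Z$. By $\sigma_2$, the coefficient of $u^{q-1}$ in $a$ is zero. By $\sigma_3$, the coefficient of $u^q$ in $Z$ then has the form $\varphi(x)\partial_1$. By $\sigma_1$, we get $2\,d\varphi=c'\,i_x\Omega$. So $i_x\Omega$ is closed, and $\Omega=0$. ∎

### 5.3. Third step: the chain closes up

We now have a chain $Y_0,\dots,Y_{n-1}$. Let $\mathcal G^i$ be the smallest $\mathcal R$-module closed under brackets and containing $Y_0,\dots,Y_i$.

**Proposition 5.3.** *For some $s\le n-2$, we have $Y_{s+1}\in\mathcal G^s$.*

**Notation.** Along a leaf, an admissible field is determined by finitely many parameters, since a Killing field is determined by a 1-jet. After shrinking $I$, our modules are thus spaces of sections of vector bundles over $I$. Algebraic statements about them are meant fibrewise.

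Let $\mathfrak g^i\subset\mathcal G^i$ consist of the fields tangent to the leaves. Its fibres are Lie algebras of Killing fields of $\gamma$. Let $r_i$ be the dimension of their orbits. Since $1=r_0\le\dots\le r_{n-1}\le n-2$, at least two indices satisfy $r_i=r_{i-1}$. Call the first two $s<s'$; then $s'\le n-1$.

For $i\le n-2$, induction with (7) shows that $\chi(\mathcal G^i)\subset\mathcal R$ and that $D$ induces a map $\mathcal G^i\to\mathcal G^{i+1}/\mathcal RY_0$.

Define $\kappa$ on $\mathfrak g^i$ by $[y,Y_0]=\kappa(y)Y_0$. An *invariant character* of $\mathfrak g^i$ is an $\mathcal R$-linear form $\mu$ that vanishes on isotropy subalgebras and satisfies $\mu([Y,y])=Y\mu(y)$ for $Y\in\mathcal G^i$. The form $\kappa$ is one, and so is $\chi$ when $i\le n-2$.

A module has *weight $\mu$* if every $y-\mu(y)$ acts skew-symmetrically for some fixed scalar product. This property passes to submodules, quotients and sums.

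**Lemma 5.4.** *Let $\mathfrak h\subset\mathfrak g$ be Lie algebras of Killing fields of a connected Riemannian manifold, with the same orbits, of constant dimension. Let $\mathfrak k\subset\mathfrak g$ be an isotropy subalgebra.*

*(a) An element of $\mathfrak k$ with only real eigenvalues on $\mathfrak g/\mathfrak k$ is zero.*

*(b) Let $V$ be a subquotient of a tensor power of $\mathfrak g$, and let $\mu$ be a real character of $\mathfrak g$ vanishing on $\mathfrak k$. An $\mathfrak h$-submodule of $V$ of weight $\mu$ generates a $\mathfrak g$-submodule of weight $\mu$.*

*Proof.* (a) The linearization of the element is skew. It is trivial on the normal space of the orbit, and the tangent space of the orbit is $\mathfrak g/\mathfrak k$.

(b) After twisting, $\mu=0$. By the 1-jet embedding, $\mathfrak k$ acts skew-symmetrically on $\mathfrak g$, hence on $V$. Let $\bar K\subset GL(V)$ be the compact closure of the group it generates. Let $H$ be the analytic group of $\mathfrak h$, and $G$ the one generated by $\mathfrak g$ and $\bar K$.

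Since $\mathfrak g=\mathfrak h+\mathfrak k$, the group $H$ acts isometrically on the connected space $G/\bar K$ with an open orbit. So it acts transitively, and $G=\bar KH$. Hence $G$ is bounded on the module generated, and preserves a scalar product there. ∎

**Lemma 5.5.** *Suppose $r_i=r_{i-1}$, and put $\mathfrak h=\mathfrak g^{i-1}$, $\mathfrak g=\mathfrak g^i$. Suppose $\chi|_{\mathfrak h}$ extends to an invariant character $\tilde\chi$ of $\mathfrak g$. Then there are ideals $0=\mathfrak b_{-1}\subset\mathfrak b_0\subset\cdots$ of $\mathfrak g$, with union $\mathfrak b$, such that:*

*(a) $\mathfrak b_l/\mathfrak b_{l-1}$ has weight $\kappa-l\tilde\chi$;*

*(b) $Y_l\in\mathfrak b_l$ whenever $l\le i$ and $Y_0,\dots,Y_l$ are tangent to the leaves;*

*(c) if a subalgebra $\mathfrak h'\subset\mathfrak g$ has the same orbits as $\mathfrak g$, then every ad-nilpotent element of $\mathfrak g$ normalizes $\mathfrak h'\cap\mathfrak b$.*

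*Proof.* Put $\mathfrak b_0=\mathcal RY_0$ and $\mathfrak c_l=\mathfrak b_l\cap\mathfrak h\cap\ker\chi$. Note that $D\mathfrak c_l$ is tangent to the leaves. Let $\mathfrak b_{l+1}$ be the smallest $\mathcal G^i$-invariant submodule of $\mathfrak g$ containing $\mathfrak b_l$ and $D\mathfrak c_l$. This gives (b).

We prove (a) by induction. The operator $D$ induces an $\mathcal R$-linear map $\mathfrak c_l/\mathfrak c_{l-1}\to\mathfrak g/\mathfrak b_l$. By (7),
$$[y,Dz]\equiv D[y,z]-\chi(y)Dz\pmod{\mathfrak b_l}\qquad(y\in\mathfrak h,\ z\in\mathfrak c_l).$$
So the image is an $\mathfrak h$-module of weight $\kappa-(l+1)\chi$. By Lemma 5.4(b), it generates a $\mathfrak g$-module of weight $\kappa-(l+1)\tilde\chi$.

If $\mathcal G^i=\mathfrak g$, this module is $\mathfrak b_{l+1}/\mathfrak b_l$. Otherwise $\mathcal G^i$ contains a field $U$ with $Uu=1$. Then $\operatorname{ad}U$ is a connection on $\mathfrak g$ preserving the bracket, $\mathfrak b_l$, $\kappa$ and $\tilde\chi$. So $\mathfrak b_{l+1}/\mathfrak b_l$ is a sum of parallel translates of the module, and has the same weight.

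For (c) we argue as in the Borel density theorem. By (a), $\mathfrak h'$ acts on the top exterior power of $\mathfrak h'\cap\mathfrak b$ by an integer combination of $\kappa$ and $\tilde\chi$. By Lemma 5.4(b), $\mathfrak g$ acts by semisimple operators on the module generated by this line. So ad-nilpotent elements annihilate the line. ∎

**Proof of Proposition 5.3 when some $Y_k$, $k\le s$, is transverse to the leaves.** Take $k$ minimal. Since $du(Y_k)=\chi(Y_{k-1})$, there is a multiple $E$ of $Y_{k-1}$ with $\chi(E)=1$. Then $U=DE\in\mathcal G^k$ satisfies $Uu=1$.

Consider an index $i\ge s$ at which Lemma 5.5 applies. We have $E\in\mathfrak b$; let $m$ be minimal with $\tilde\chi(\mathfrak b_m)\neq0$. Then $\tilde\chi$ is a non-zero $\mathfrak g$-invariant form on $\mathfrak b_m/\mathfrak b_{m-1}$, so $\kappa=m\tilde\chi$.

For $l>m$, the ideal $\mathfrak b_m$ acts trivially on $\mathfrak b_l/\mathfrak b_{l-1}$, which has weight $(m-l)\tilde\chi$. So this quotient vanishes, and $\mathfrak b=\mathfrak b_m$. Since $E$ acts trivially on $\mathfrak g^i/\mathfrak b$,
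$$\text{the eigenvalues of }\operatorname{ad}E\text{ on }\mathfrak g^i\text{ have non-negative real parts.}\tag{8}$$
The sum of the generalized eigenspaces with positive real part consists of ad-nilpotent elements. By Lemma 5.5(c), it lies in $\mathfrak g^{i-1}$.

All this applies to $i=s$, because $s\le n-2$. Thus $\kappa=m\chi$ on $\mathfrak g^s$, and $\operatorname{ad}E$ has purely imaginary eigenvalues on $\mathcal G^s/\mathcal G^{s-1}$.

For $s\le i\le n-2$, the operator $D$ induces a linear map $\mathcal G^i/\mathcal G^{i-1}\to\mathcal G^{i+1}/\mathcal G^i$. By (7), it satisfies $\operatorname{ad}E\circ D=D\circ(\operatorname{ad}E-1)$. So for $i>s$, the class of $Y_i$ in $\mathcal G^i/\mathcal G^{i-1}=\mathfrak g^i/\mathfrak g^{i-1}$ involves only eigenvalues of real part $s-i<0$. It therefore suffices to prove (8) for some $i>s$.

If $m=0$, then $\chi(Y_0)\neq0$. So $E\in\mathcal RY_0$, $\operatorname{ad}E$ is nilpotent, and (8) is clear.

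Let $m\ge1$. For $s<i\le n-2$, we have just seen that $Y_i\in\mathcal G^{i-1}+[E,\mathfrak g^i]$. Moreover $\mathcal RU+\ker(\kappa-m\chi)$ is closed under brackets. By induction, $\kappa=m\chi$ on $\mathfrak g^i$. Hence Lemma 5.5 applies at $i=s'$, with $\tilde\chi=\kappa/m$, and gives (8).

**Proof of Proposition 5.3 when $Y_0,\dots,Y_s$ are tangent to the leaves.** Put
$$\mathfrak a=\mathfrak g^{s-1},\qquad\mathfrak h=\mathfrak g^s,\qquad\mathfrak g=\mathfrak g^{s+1}.$$
The algebras $\mathfrak a$ and $\mathfrak h$ span the same distribution, and $D\mathfrak a\subset\mathfrak h$. So $D$ preserves this distribution. It follows that $\mathfrak g=\mathcal G^{s+1}$ has the same orbits, and that $\chi=0$ on it.

Lemma 5.5 at $i=s+1$ gives $\mathfrak g=\mathfrak b$, with all quotients of weight $\kappa$. If $\kappa\ne0$, it would be a non-zero invariant form on one of these quotients, which is absurd. So $\kappa=0$.

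The kernel $\mathfrak n$ of the action on $\bigoplus\mathfrak b_l/\mathfrak b_{l-1}$ is therefore the set of ad-nilpotent elements. It is an ideal, it normalizes $\mathfrak a$, and it meets the isotropy $\mathfrak k$ trivially by Lemma 5.4(a).

We show by induction that $Y_c\in\mathfrak n$ for $c\le s$. The field $Y_0$ is central. Suppose $1\le c\le s$ and $Y_0,\dots,Y_{c-1}\in\mathfrak n$, and put $w=Y_c$. If $c<s$, then $w\in\mathfrak a$. If $c=s$, then $\mathfrak a\subset\mathfrak n$, and so $\mathfrak a=\mathfrak n$. In both cases
$$[w,\mathfrak a]\subset\mathfrak a,\qquad[w,\mathfrak n]\subset\mathfrak a .$$

We use a trace argument in the spirit of Jacobson's lemma on commutators. Complexify, and let subscripts denote generalized eigenspaces of $\operatorname{ad}w$. Choose $Z$ with $Dw+[Z,w]\in\mathfrak g_0$, taking $Z\in\mathfrak h$ if $c<s$ and $Z\in\mathfrak g$ if $c=s$. Then $D'=D+\operatorname{ad}Z$ is a derivation modulo $Y_0$, mapping $\mathfrak a$ to $\mathfrak h$ and $\mathfrak h$ to $\mathfrak g$.

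For $\lambda\ne\mu$, the $\mu$-component of $D'|_{\mathfrak h_\lambda}$ is $\mathcal R$-linear and commutes with $\operatorname{ad}w$, so it is zero. Thus $D'$ respects the decomposition. Let $z\in\mathfrak a\cap\mathfrak n$ be the $0$-component of $Y_{c-1}$. Then $D'z=w+w'$, with $w'\in\mathfrak n\cap\mathfrak h_0$.

Fix $\lambda\ne0$. On $\mathfrak h_\lambda$, write $D'=\nabla+A$, where $\nabla$ takes values in $\mathfrak h_\lambda$ and $A$ in a complement of $\mathfrak h_\lambda$ in $\mathfrak g_\lambda$. Then $-\nabla$ is a connection, and $A$ is linear and vanishes on $\mathfrak a_\lambda$. Since
$$[z,\mathfrak g_\lambda]\subset\mathfrak n_\lambda=[w,\mathfrak n_\lambda]\subset\mathfrak a_\lambda,$$
we have $A\circ\operatorname{ad}z=0$ on $\mathfrak g_\lambda$. The derivation rule now reads, on $\mathfrak h_\lambda$,
$$\operatorname{ad}(w+w')=[\nabla,\operatorname{ad}z]-\operatorname{ad}z\circ A .$$
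The left side has trace $\lambda\dim\mathfrak h_\lambda$. The commutator has trace $-\partial_u\operatorname{tr}(\operatorname{ad}z)=0$. The last term has square zero. Hence $\mathfrak h_\lambda=0$, and $\operatorname{ad}w$ is nilpotent on $\mathfrak h$.

If $c<s$, then $\mathfrak g$ is generated by $\mathfrak h$ and $D'\mathfrak h$, which lie in $\mathfrak g_0$. So $w\in\mathfrak n$.

If $c=s$, then $\mathfrak g=\mathfrak n\oplus\mathfrak k$. The $\mathfrak k$-component of $w$ has the same eigenvalues on $\mathfrak n\cong\mathfrak g/\mathfrak k$ as $w$. It vanishes by Lemma 5.4(a).

So $Y_s\in\mathfrak n=\mathfrak a$. Hence $\mathfrak h=\mathfrak a$, and $Y_{s+1}\in D\mathfrak a\subset\mathfrak h$. ∎

### 5.4. Fourth step: identification of the model

By Proposition 5.3 and (7), $\mathcal G^s$ is stable under $D$ and has finite rank. So the chain continues inside it. Let $\mathcal Y_i$ be the $\mathcal R$-span of $Y_0,\dots,Y_i$. There is $j\ge1$ such that $Y_0,\dots,Y_{j-1}$ is a basis of $\mathcal Y=\mathcal Y_{j-1}$ and $Y_j=\sum_{i<j}c_iY_i$.

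For $\xi=\sum f_iY_i\in\mathcal Y$, the equation $D\xi\equiv0$ reads
$$f_{i-1}=\dot f_i-c_if_{j-1}\qquad(1\le i<j).$$
It has exactly one solution with $f_{j-1}=F$, for each $F\in\mathcal R$. We now call this solution $\xi_F$. These fields span $\mathcal Y$ over $\mathcal R$ and satisfy $P\xi_F=0$. By (5), each lifts uniquely to a Killing field
$$X_F=\sum_{i=0}^jF^{(i)}Z_i$$
of $g$, where $Z_j$ spans $N$.

By (7), $[\xi_F,Y_{i+1}]\equiv D[\xi_F,Y_i]-\chi(\xi_F)Y_{i+1}$. So $\xi_F$ preserves every $\mathcal Y_i$. Again by (7), $[\xi_F,\xi_G]$ is killed by $D$. It therefore equals $\xi_{\{F,G\}}$, where
$$\{F,G\}=a_F\dot G+\mu_FG,\qquad a_F=du(\xi_F),$$
and $a_F,\mu_F$ are linear differential operators in $F$.

As for Kirillov's local Lie algebras [Ki], skew-symmetry forces $\{F,G\}=c(u)(F\dot G-G\dot F)$ and $a_F=cF$. After rescaling $F$, we may take $c=\epsilon\in\{0,1\}$.

In particular $Y_0,\dots,Y_{j-2}$ are tangent to the leaves. The part of $\mathcal Y$ tangent to the leaves is then a Lie algebra with a complete flag of ideals. By Lemma 5.4(a), its isotropy is trivial. Hence $Z_0,\dots,Z_j$ are pointwise independent.

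The identities
$$Z_iu=\epsilon\,\delta_{i0},\qquad[X_F,X_G]=\epsilon X_{F\dot G-G\dot F}$$
determine each $[Z_i,Z_l]$ as a constant linear combination of $Z_0,\dots,Z_j$. The same identities hold on $J^k\times S$ with $k=j-\epsilon$. We thus have two locally free actions of one finite-dimensional Lie algebra, on manifolds of the same dimension.

Any identification of transversals extends to a local conjugacy of these actions. Choose it to preserve $u$, taking the transversals inside a leaf if $\epsilon=1$. The conjugacy then preserves $u$, and hence every $X_F$.

So $g$ becomes a metric on an open subset of $J^k\times S$, with kernel $\mathbb R\partial_{y_k}$, invariant under all the $X_F$. Its coefficients in the invariant coframe are invariant functions. It is therefore of type $A_k$ or $B_k$. This proves Theorem 3.2. ∎

## 6. Sharpness: proof of Theorem 3.3

Both examples have the form (4). In each we exhibit a chain $Y_0,\dots,Y_{n-2}$ that extends on no open set. By Lemma 5.2, this gives $M_f=\emptyset$.

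### 6.1. Dimension 3

On $\{u>0\}$, take
$$g=e^{2ux}du^2+(dx+t\,du)^2 .$$
The fields $Y_0=\partial_x$ and $Y_1=-u\partial_u$ form a chain. But $DY_1=(1+ux)\partial_u$ does not preserve the foliation, even after adding a multiple of $W$.

At a point $(u_0,x_0,t_0)$, put $F=(u-u_0)^4$ and $G=-(u-u_0)^5/5$, and take
$$a=F+(x-x_0)G,\qquad Z=\Big(\frac{t_0G-\dot F-x_0F}{u}-t_0(x-x_0)G\Big)\partial_x .$$
The first two expressions in (5) are
$$2(t-t_0)G\qquad\text{and}\qquad2e^{2ux}\big((x-ut_0)(x-x_0)-(t-t_0)\big)G .$$
Both are $O(6)$. Choose $f$ to cancel the third expression; it vanishes to order exactly 2. So $g$ is nowhere $(6,1)$-sub-rigid.

### 6.2. Dimension $n\ge4$

Work on $J^k$ with $k=n-2$ and $\epsilon=1$. Put
$$\theta_{-1}=0,\qquad\theta_0=\omega_0,\qquad\theta_{i+1}=L_{\mathcal D}\theta_i+\theta_{i-1},$$
and
$$g=e^{2u}\omega^2+\sum_{i=0}^{k-1}\theta_i^2 .$$
Without the factor $e^{2u}$, this would be a model $B_k$. The forms are chosen so that the following sum telescopes:
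$$L_{\mathcal D}\sum_{i<k}\theta_i^2=2\theta_{k-1}\theta_k .$$
Put $\theta=\theta_{k-1}$ and $T=e^{y_0}\mathcal D$. Then
$$L_Tg=du\,\beta_1+\theta\beta_2,\qquad L_{\partial_{y_k}}g=2\lambda\,du\,\theta,$$
where $\beta_1,\beta_2$ are 1-forms, $\beta_1$ vanishes on $N$, and $\lambda$ is a non-vanishing function.

**The metric is nowhere flexible.** It has the form (4) over $Q=J^{k-1}$, with $\rho=u+y_0$ and $W$ parallel to $\partial_{y_{k-1}}$. The projections of $Z_k,\dots,Z_0=\partial_u$ form a chain for the model $B_k$, and there $DZ_0\equiv0$. The factor $e^{2u}$ changes $DY$ by $-du(Y)T$ modulo $W$. So they still form a chain, but now $DZ_0\equiv-T$.

Since $[T,\partial_{y_{k-1}}]=-\partial_{y_{k-2}}$, no field congruent to $T$ modulo $W$ is admissible.

**It is nowhere $(n+3,1)$-sub-rigid.** Fix $p$, and put $F=(u-u(p))^{k+3}$. Then $X_F$ vanishes at $p$ to order exactly 2, and $L_{X_F}g=2Fe^{2u}\omega^2$.

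Let $H(u)$ and $H_1(u)$ vanish at $p$, with $\dot H=-F$ and $\dot H_1=H$. Then $H=O(k+4)$, and
$$L_{X_F+HT}\,g=H\,L_Tg=H(du\,\beta_1+\theta\beta_2).$$

Choose a function $b$ with $b(p)=0$ and $2\,db(p)=-\beta_2(p)$. Choose a field $v$ with $2v^\flat(p)=-\beta_1(p)$, and a field $\tilde W$ with $\tilde W^\flat=\theta$. The field
$$Y=Hb\,\tilde W+H_1v-\lambda^{-1}\dot Hb\,\partial_{y_k}$$
is $O(k+4)$, and
$$L_Yg=2H\,db\,\theta+2H\,du\,v^\flat+O(k+5)=-H\,L_Tg+O(k+5).$$
So $X=X_F+HT+Y$ vanishes at $p$ to order exactly 2, and $L_Xg=O(k+5)=O(n+3)$. ∎
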